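\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline\Omega}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\title[A two-point proof of gradient estimates]{A two-point proof of the
gradient estimates for nonautonomous parabolic problems in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

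\begin{abstract}
We give an elementary proof of the uniform gradient estimates of Angiuli and
Lorenzi for nonautonomous parabolic equations with unbounded coefficients,
under Dirichlet or oblique boundary conditions. The domain is embedded in a
halfspace of $\R^{d+1}$ so that the oblique direction becomes the normal one,
and the estimates follow by inspecting a function of two points at its maximum.
A short proof of existence and uniqueness is included. Explicit examples show
that three conditions left implicit in the original statement cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

For autonomous operators with unbounded coefficients in unbounded domains,
uniform gradient estimates were obtained in \cite{FMP} under Dirichlet
conditions and in \cite{BF,BFL} under Neumann conditions. Angiuli and Lorenzi
\cite{AL} extended them to time dependent operators and to general first-order
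boundary conditions. The purpose of this note is to prove their theorem by a
direct maximum argument.

Let $I$ be an open right halfline or $\R$, and let $\Om\subset\R^d$ be a smooth,
possibly unbounded, domain. For $s\in I$ and $f\in C_b(\Om)$ the problem is
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
D_tu=\A u, & t>s,\ x\in\Om,\\
\B u=0, & t>s,\ x\in\partial\Om,\\
u(s,\cdot)=f, & x\in\Om,
\end{array}
\right.\tag{$P_{\B}$}
\end{equation}
where
\[
\A u=\Tr(QD^2u)+\langle b,\nabla u\rangle-cu,\qquad
\B u=\langle\beta,\nabla u\rangle+\gamma u .
\]
It is shown in \cite[Thms.~3.4, 3.7]{AL} that \eqref{P} has a unique bounded
solution $G_\B(\cdot,s)f$. The main estimate, \cite[Thm.~5.3]{AL}, is
\begin{equation}\label{short}
\|\nabla G_\B(t,s)f\|_\infty\le\frac{C_{s,T}}{\sqrt{t-s}}\|f\|_\infty,
\qquad s<t<T,
\end{equation}
together with its long-time version, where $c_0=\inf c$ and $\varepsilon>0$:
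\begin{equation}\label{long}
\|\nabla G_\B(t,s)f\|_\infty\le\frac{C_{s,\varepsilon}}{\sqrt{t-s}}
e^{-(c_0-\varepsilon)(t-s)}\|f\|_\infty,\qquad t>s .
\end{equation}
All references to \cite{AL} are to the arXiv version of October 2014.

Near $\partial\Om$, the proof in \cite{AL} uses charts adapted to $\beta$,
optimal Schauder estimates for a Robin evolution operator in a halfspace,
interpolation, and an iteration over infinitely many cut-off functions. Away
from $\partial\Om$, it extends the equation to $\R^d$, approximates it by
Neumann problems in balls and applies Bernstein's method.

We use none of these tools. Let $h$ be a truncation of the distance from
$\partial\Om$. Up to a mollification, we set
\[
F(x)=\Big(x+h(x)\frac{\beta(x)}{\langle\beta(x),\nu(x)\rangle},\;h(x)\Big)
\in\R^{d+1}.
\]
This map is globally bi-Lipschitz, and it sends $\beta$ to a normal vector of the
halfspace $\R^{d+1}_+$. So the distance $|F(x)-F(y)|$ does for the oblique
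problem what $|x-y|$ does for the Neumann problem in a convex set. After dividing
$u$ by a weight which removes $\gamma$, we compare $u(t,x)-u(t,y)$ with a concave
quadratic function of this distance. The argument requires only calculus. The
equation is never differentiated, and since the difference is bounded, the domain
need not be approximated.

Comparison with a concave function of $|x-y|$ is the method of Ishii and Lions
\cite{IL}, the analytic form of coupling by reflection \cite{LR}. The closest
earlier works are those of Priola and Wang \cite{PW} and of Porretta and Priola
\cite{PP} on unbounded coefficients in $\R^d$. From them we take the splitting of
$Q$ into a reflected and a synchronous part, and from \cite{PP} the penalization
by a Lyapunov function. Modifying the distance near the boundary is also a known
idea: see \cite{LS} for oblique reflection, \cite{BD,Pat} for elliptic
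Neumann-type problems, and \cite{W,CL} for Neumann semigroups. The map $F$ is a
global substitute for the local shears of \cite[Lemma~A.2]{AL}; we do not know of
an earlier use of it. For a Bernstein-type approach to nonlinear oblique
problems, see \cite{Lie18}.

Our assumptions on $\Om$, $\beta$ and the coefficients of $\A$ on bounded time
intervals are weaker than those in \cite{AL} (Remark \ref{compare}). On the other
hand, we state three conditions which the argument in \cite{AL} uses but its
statement omits. The coefficient $\gamma$ is assumed to be globally, and not only
locally, Lipschitz continuous. For \eqref{long} we assume that $\gamma\ge0$
(otherwise we obtain another rate), and that the bounds on $Q$ and $b$ near
$\partial\Om$ are uniform in time. If any one of the three is dropped, the
corresponding assertion is false.

Section \ref{s:main} contains the standing assumptions. In Section \ref{s:exist}
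we prove existence and uniqueness, so that no result of \cite{AL} is needed. The
gradient estimates are proved in Section \ref{s:grad}, and the counterexamples
are in Section \ref{s:ex}. The map $F$ is constructed in the appendix. We do not
discuss the results of \cite{AL} on Green functions and compactness.

\medskip\noindent
{\bf Notations.} The outward unit normal is $\nu$, and
$\Om_\delta=\{x\in\Om:\dist(x,\partial\Om)<\delta\}$. We write
$\A_0=\Tr(QD^2)+\langle b,\nabla\rangle$. The gradient $\nabla$, the Jacobian
matrix $D$ and the Hessian $D^2$ refer to the space variables. Matrices carry the
Hilbert--Schmidt norm and scalar product, and $r^+=\max\{r,0\}$.

\section{Main assumptions and preliminaries}\label{s:main}

The following conditions are always in force. They are implied by
\cite[Hyps.~2.1, 2.3, 2.4]{AL}.

\begin{hyp}\label{H}
\begin{enumerate}[\rm (i)]
\item $\partial\Om$ is uniformly of class $C^{2+\alpha}$, with $\alpha\in(0,1)$.
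\item $q_{ij},b_i,c\in C^{\alpha/2,\alpha}_{\rm loc}(I\times\cOm)$ and
$c_0:=\inf c\ge0$. The matrix $Q=(q_{ij})$ is symmetric, and its least eigenvalue
$\eta(t,x)$ is at least a constant $\eta_0>0$.
\item Either $(\beta,\gamma)\equiv(0,1)$ (the Dirichlet case), or
$\beta_i,\gamma\in C^{(1+\alpha)/2,1+\alpha}_{\rm loc}(I\times\partial\Om)$,
$|\beta|\le1$ and $\inf_{[s,T]\times\partial\Om}\langle\beta,\nu\rangle>0$ for
all $[s,T]\subset I$ (the oblique case).
\item For every $[s,T]\subset I$ there are $\lambda>0$ and a positive
$\varphi\in C^{1,2}([s,T]\times\cOm)$, tending to $+\infty$ as $|x|\to\infty$
uniformly in $t$, with $D_t\varphi-\A\varphi+\lambda\varphi\ge0$ and
$\B\varphi\ge0$.
\end{enumerate}
\end{hyp}

\begin{rmk}\label{geom}
(a) By (i), the signed distance $r_\Om$ from $\partial\Om$, positive in $\Om$, is
of class $C^2_b\cap C^{2+\alpha}_{\rm loc}$ in $\{|r_\Om|<2\delta\}$ for all small
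$\delta>0$ (see \cite[\S14.6]{GT}). Let $\chi$ be smooth and odd, with
$0\le\chi'\le1$, $\chi'=1$ in $[0,\delta/2]$ and $\chi'=0$ in $[\delta,\infty)$.
Then $h:=\chi\circ r_\Om\in C^2_b(\R^d)$ satisfies $\Om=\{h>0\}$, $|h|\le\delta$
and $|\nabla h|\le1$. Moreover $\nabla h=-\nu$ on $\partial\Om$, $|\nabla h|=1$
where $|h|\le\delta/2$, and $\nabla h=0$ where $|r_\Om|\ge\delta$.

(b) If $x,y\in\Om$ and $l=|x-y|$ is less than a constant depending on $\Om$, then
$x$ and $y$ are joined in $\Om$ by a polygonal path of length at most $3l$. We
take the segment $[x,y]$ if it lies in $\Om$. Otherwise the segment contains some
$z\in\partial\Om$, and $\langle\nabla h,-\nu(z)\rangle\ge1/2$ in $B_{2l}(z)$.
Since $h>-l/2$ on $[x,y]$, the function $h$ is positive on the path with vertices
$x$, $x-l\nu(z)$, $y-l\nu(z)$, $y$.
\end{rmk}

The Lyapunov function $\varphi$ is used only through the next lemma.

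\begin{lemm}\label{penal}
Let $[s,T]\subset I$. There are positive functions
$\psi_\varepsilon\in C^{1,2}([s,T]\times\cOm)$, tending to $0$ pointwise as
$\varepsilon\to0^+$, such that the set $\{\psi_\varepsilon\le1\}$ is compact and,
on this set, $D_t\psi_\varepsilon>\A\psi_\varepsilon$ and (for $x\in\partial\Om$)
$\B\psi_\varepsilon>0$.
\end{lemm}

\begin{proof}
Take $\psi_\varepsilon=\varepsilon e^{\lambda(t-s)}\varphi
+\varepsilon e^{\mu(t-T)-Nh}$. The first summand satisfies the two inequalities
with $\ge$. The second lies in $(0,\varepsilon]$, and it satisfies them strictly
on the compact set $\{\varepsilon\varphi\le1\}$ if first $N$ and then $\mu$ are
chosen large.
\end{proof}

\section{Existence and uniqueness}\label{s:exist}

Fix $[s,T]\subset I$ and put $S=\{s\}\times\partial\Om$. This section is a
shortened form of the scheme of \cite[\S3]{AL}. The Gaussian barrier at $S$ goes
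back to \cite{FMP}.

\begin{defi}
A function $u$ is \emph{regular} if it is bounded and continuous in
$([s,T]\times\cOm)\setminus S$, is of class $C^{1,2}$ in $(s,T]\times\Om$, and has
a one-sided derivative along $\beta$ on $(s,T]\times\partial\Om$. A \emph{bounded
classical solution} in $[s,T]$ is a regular function which satisfies \eqref{P}.
\end{defi}

\begin{prop}\label{MP}
Let $\gamma\ge0$. If $u$ is regular, $D_tu\le\A u$, $\B u\le0$ and
$u(s,\cdot)\le0$, then $u\le0$.
\end{prop}

\begin{proof}
We may assume that $u\le1$. Setting $u=1$ on $S$ makes $u$ upper semicontinuous.
Fix $\varepsilon>0$. Since $|\nabla h|=1$ where $h$ is small, there is $N>0$ such
that $\A_0(h^2)\ge2\eta_0-Nh$ and $\langle Q\nabla h,\nabla h\rangle\le N$ on
$\{\psi_\varepsilon\le1\}$. With $k=1/(8N)$, $\varsigma>0$ and
$\sigma=t-s+\varsigma$, let
\[
W=(\varsigma/\sigma)^{2k\eta_0}\exp\big(kN^2(t-s)-kh^2/\sigma\big).
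\]
Then $W=1$ on $S$, $\B W=\gamma W\ge0$ and, on $\{\psi_\varepsilon\le1\}$,
\[
D_tW-\A W\ge k\Big(N^2-\frac{Nh}{\sigma}+\frac{h^2}{2\sigma^2}\Big)W\ge0 .
\]
The function $z=u-\psi_\varepsilon-W$ is negative at $t=s$ and where
$\psi_\varepsilon>1$. If it were positive somewhere, it would have a positive
maximum, at which $D_tz\ge\A z$ (if $x\in\Om$) or $\B z\ge0$ (if
$x\in\partial\Om$). Lemma \ref{penal} excludes both. Hence $z\le0$, and we let
$\varsigma\to0$ and then $\varepsilon\to0$.
\end{proof}

Call $(\phi,H)$ an \emph{admissible pair} on an interval $J\subset I$ if $H\in\R$,
the function $\phi\in C^{2+\alpha}_{\rm loc}(\cOm)$ is bounded with positive
infimum, and $\A\phi\le H\phi$, $\B\phi\ge0$ for $t\in J$. This is
\cite[Hyp.~3.6]{AL}. We write $M=\sup\phi/\inf\phi$. If $\gamma\ge0$, then
$(1,-c_0)$ is admissible on $I$.

\begin{thm}\label{exist}
Let $(\phi,H)$ be admissible on $[s,T]$. For every $f\in C_b(\Om)$, problem
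\eqref{P} has a unique bounded classical solution $u=G_\B(\cdot,s)f$ in $[s,T]$,
and
\begin{equation}\label{sup}
\|u(t,\cdot)\|_\infty\le Me^{H(t-s)}\|f\|_\infty .
\end{equation}
It belongs to $C^{1+\alpha/2,2+\alpha}_{\rm loc}((s,T]\times\cOm)$, and this
regularity extends to $t=s$ if $f\in C^{2+\alpha}_c(\Om)$. If
$0\le f\not\equiv0$, then $u>0$ in $(s,T]\times\Om$.
\end{thm}

We use two classical facts \cite[Thms.~IV.5.2, IV.5.3, IV.10.1]{LSU}, here and
nowhere else. First, if the H\"older norms in Hypotheses \ref{H}(ii), (iii) are
finite globally in $x$, and $f\in C^{2+\alpha}_c(\Om)$, then \eqref{P} has a
solution in $C_b^{1+\alpha/2,2+\alpha}([s,T]\times\cOm)$. Second, for $s'>s$ the
$C^{1+\alpha/2,2+\alpha}$-norm of this solution in $[s',T]\times(\Om\cap B_R)$ is
at most $C\|u\|_\infty$, where $C$ depends on the coefficients only through their
values for $|x|\le2R$. One may take $s'=s$ after adding $\|f\|_{C^{2+\alpha}}$ to
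$\|u\|_\infty$.

\begin{proof}
The substitution $u=e^{H(t-s)}\phi\tilde u$ gives a problem of the same type, with
potential $H-\A\phi/\phi\ge0$, boundary coefficient $\B\phi/\phi\ge0$ and Lyapunov
function $e^{-H(t-s)}\varphi/\phi$. So we may assume $\gamma\ge0$ and
$(\phi,H)=(1,0)$. Uniqueness and \eqref{sup} follow from Proposition \ref{MP}
applied to $\pm u-\|f\|_\infty$. The last assertion follows from the same
proposition and the strong maximum principle.

Let $f_n\in C^{2+\alpha}_c(\Om)$ tend to $f$ locally uniformly, with
$\|f_n\|_\infty\le\|f\|_\infty$; take $f_n=f$ if $f\in C^{2+\alpha}_c(\Om)$. Let
$\vartheta_n\in C_c^\infty(\R^d;[0,1])$ equal $1$ in $B_n$. Let $u_n$ solve the
problem with datum $f_n$, operator $\vartheta_n\A+(1-\vartheta_n)\Delta$ and
boundary operator $\vartheta_n\B+(1-\vartheta_n)\partial_\nu$ (or $\B$, in the
Dirichlet case). For large $N_n$, this problem has the Lyapunov function
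$\sqrt{1+|x|^2}+N_n(\delta-h)$. Hence $|u_n|\le\|f\|_\infty$. By the local
estimates, a subsequence converges to a function $u$ with the stated regularity
such that $D_tu=\A u$ and $\B u=0$.

It remains to check the initial condition. Given $x_0\in\Om$ and $\varepsilon>0$,
choose $B_R(x_0)\Subset\Om$ on which $|f_n-f(x_0)|\le\varepsilon$ for large $n$.
In $[s,T]\times B_R(x_0)$ the functions $(D_t-\A_0)u_n=-cu_n$ are uniformly
bounded for large $n$. The classical maximum principle gives there
\[
|u_n(t,x)-f(x_0)|\le\varepsilon+2\|f\|_\infty R^{-2}|x-x_0|^2+N(t-s),
\]
with $N$ independent of $n$. Thus $u(t,x)\to f(x_0)$ as $(t,x)\to(s,x_0)$.
\end{proof}

By uniqueness, $G_\B(t,s)f$ does not depend on $T$ or on the admissible pair.

\section{Gradient estimates}\label{s:grad}

Let $J\subset I$ be an interval, bounded or not.

\begin{hyp}\label{HG}
There are $L,\delta_0>0$ and $\kappa\in[0,1)$ with the following properties.
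\begin{enumerate}[\rm (i)]
\item In $J\times\Om$ the coefficients of $\A$ are of class $C^1$ in $x$ and, for
all $\xi\in\R^d$,
\[
|\nabla q_{ij}|\le L\eta,\qquad|\nabla c|\le L(1+c),\qquad
\langle Db\,\xi,\xi\rangle\le(L+\kappa c)|\xi|^2 .
\]
\item $|Q|+|b|\le L$ in $J\times\Om_{\delta_0}$.
\item $\beta$ and $\gamma$ are independent of $t$, bounded and Lipschitz
continuous on $\partial\Om$.
\end{enumerate}
\end{hyp}

\begin{rmk}\label{compare}
On every compact $J$ these conditions follow, with $\kappa=1/2$, from
\cite[Hyps.~5.1]{AL}, except for the global Lipschitz bound on $\gamma$. That
bound is implicit in Step~1 of the proof of \cite[Thm.~5.3]{AL}, where
second-order estimates for a Robin problem are used with constants independent of
the boundary point; see Example \ref{ex1}. We do not need $\partial\Om$ to be of
class $C^{3+\alpha}$, nor second derivatives of $\beta$, nor uniform H\"older
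bounds for $b$ or a bound for $c$ near $\partial\Om$.
\end{rmk}

Under Hypotheses \ref{HG} an admissible pair on $J$ always exists. Indeed, take
$\delta\le\delta_0$ in Remark \ref{geom} and $\phi=e^{-Nh}$. Then $\B\phi\ge0$ for
large $N$, and $\A\phi\le\A_0\phi\le H\phi$ for some $H$, by (ii).

The next lemma is proved in the appendix. It also fixes the parameter $\delta$ in
the definition of $h$.

\begin{lemm}\label{embed}
There are constants $\delta\le\delta_0/4$ and $K\ge1$, and maps
$F:\R^d\to\R^{d+1}$ and $m:\R^d\to[1/K,1]$, depending only on $\Om$, $\B$ and
$\delta_0$, such that:
\begin{enumerate}[\rm (a)]
\item $F,m\in C^1(\R^d)\cap C^2(\Om)$, the derivatives $DF$ and $\nabla m$ are
bounded and Lipschitz continuous in $\R^d$, and $|x-y|\le K|F(x)-F(y)|$ for all
$x,y$;
\item $DF\,\xi=(\xi,0)$ for all $\xi\in\R^d$, and $\nabla m=0$, in
$\Om\setminus\Om_{\delta_0/2}$;
\item $F_{d+1}=h$. In the Dirichlet case $m\equiv1$. In the oblique case
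$\B m=0$ and $\langle\beta,\nabla F_i\rangle=0$ on $\partial\Om$ for $i\le d$.
\end{enumerate}
\end{lemm}

\begin{thm}\label{main}
Assume Hypotheses \ref{HG}, and let $(\phi,H)$ be any admissible pair on $J$. Then,
for all $s<t$ in $J$ and $f\in C_b(\Om)$,
\begin{equation}\label{grad}
\|\nabla G_\B(t,s)f\|_\infty\le
CMe^{|H|}\,\frac{e^{H(t-s)}}{\sqrt{\min\{t-s,1\}}}\,\|f\|_\infty,
\end{equation}
where $C$ depends only on $d$, $\Om$, $\B$, $\eta_0$, $L$, $\kappa$ and
$\delta_0$. In particular, \eqref{short} holds if $J=[s,T]$. If $\gamma\ge0$ and
$J=[s,\infty)$, then \eqref{long} holds for every $\varepsilon>0$; if
$\gamma\ge0$ and $J=I$, it holds with a constant independent of $s$.
\end{thm}

\begin{proof}
Estimate \eqref{long} follows from \eqref{grad} with $(\phi,H)=(1,-c_0)$. For
\eqref{grad} it is enough to prove the following claim, to apply it on the
interval $[\max\{s,t-1\},t]$, and to use \eqref{sup}.

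\emph{If $[s,T]\subset J$, $0<\tau:=T-s\le1$, and
$u\in C^{1,2}((s,T]\times\cOm)$ is a bounded solution of $D_tu=\A u$, $\B u=0$,
then $\|\nabla u(T,\cdot)\|_\infty\le C\tau^{-1/2}\sup|u|$.}

Normalize $\sup|u|=1/(3K)$, so that $|u|\le m/3$. Let $\ell=a\sqrt\tau$, where
$a\in(0,1)$ is small. The smallness required of $a$, and the constants $C$ below,
depend only on the quantities listed in the theorem; the constants $C$ do not
depend on $a$.

\smallskip
{\em Step 1: the two-point function.} The function
$\omega(r)=1-((1-r/\ell)^+)^2$, $r\ge0$, is nondecreasing, and for $0<r<\ell$
\begin{equation}\label{omega}
0<\omega'\le2/\ell,\qquad\omega''=-2/\ell^2,\qquad
\max\{r\omega',r/\ell\}\le\omega\le1 .
\end{equation}
With $\psi=\psi_\varepsilon$ from Lemma \ref{penal}, set
\begin{gather*}
v=\frac{u-\psi}{m},\qquad w=\frac{u+\psi}{m},\qquad\rho(x,y)=|F(x)-F(y)|,\\
\Phi(t,x,y)=v(t,x)-w(t,y)-\omega(\rho(x,y))-\frac{T-t}{\tau}.
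\end{gather*}
We shall show that $\Phi\le0$ in $(s,T]\times\cOm\times\cOm$. Taking $t=T$ and
letting $\varepsilon\to0$ then gives $|\nabla(u/m)(T,\cdot)|\le C/\ell$, and the
claim follows.

Suppose that $\Phi$ is positive somewhere. On the set $\{\Phi\ge0\}$ we have
\[
\psi(t,x)+\psi(t,y)+\omega(\rho)+(T-t)/\tau\le2/3 .
\]
So this set is compact, and $\Phi$ has a positive maximum at some $(t,x,y)$. The
strict inequalities of Lemma \ref{penal} hold at $(t,x)$ and $(t,y)$. Also
$\rho<\ell$, and $\rho>0$ because $v<w$. From now on we omit $t$, and $\omega$,
$\omega'$ are evaluated at $\rho=\rho(x,y)$ unless another argument is shown.
Since $v<1/3$ and $w>-1/3$,
\begin{equation}\label{atmax}
v(x)-w(y)\ge\omega,\qquad|v(x)|\le1,\qquad|w(y)|\le1 .
\end{equation}

{\em Step 2: both points are interior.} Replacing $u$ by $-u$ exchanges the roles
of $x$ and $y$, so it suffices to exclude $y\in\partial\Om$.

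In the oblique case, Lemma \ref{embed}(c) would give, at $y$,
\[
m\langle\beta,\nabla w\rangle=\B(mw)=\B\psi>0,\qquad
\langle\beta,\nabla_y\rho\rangle=\frac{h(x)}{\rho}\langle\beta,\nu\rangle\ge0 .
\]
Thus $\Phi$ would increase as $y$ moves into $\Om$ in the direction $-\beta$, which
is impossible.

In the Dirichlet case we first show that $z:=v-\omega(h)-(T-t)/\tau$ is
nonpositive in $(s,T]\times\cOm$. Otherwise, as in Step 1, $z$ has a positive
maximum, at which $\psi<1$, $h<\ell$ and $v>0$. This point is interior, and there
$|\nabla h|=1$ if $a\le\delta/2$. Therefore, at this point,
\[
-\frac1\tau\le D_tv\le\A v\le\A_0(\omega\circ h)
\le-\frac{2\eta_0}{\ell^2}+\frac C\ell .
\]
Multiplying by $\ell^2$ we get $2\eta_0\le a^2+Ca$, which is false for small $a$.
Now, if $y\in\partial\Om$, then $w(y)>0$ and $\rho\ge h(x)$. Hence
$\Phi(t,x,y)<z(t,x)\le0$, a contradiction.

\smallskip
{\em Step 3: the terms of lower order.} Put $\e=(F(x)-F(y))/\rho$, $P_x=DF(x)$ and
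$P_y=DF(y)$. At the maximum,
\[
\nabla v(x)=\omega'P_x^T\e,\qquad\nabla w(y)=\omega'P_y^T\e,\qquad
D_tv(x)-D_tw(y)\ge-1/\tau .
\]
In particular both gradients are bounded by $C/\ell$. We have
$D_t(mv)\le\A(mv)$ at $x$ and $D_t(mw)\ge\A(mw)$ at $y$. Moreover
$\A(mv)=m\A v+2\langle Q\nabla m,\nabla v\rangle+v\A_0m$, and likewise for $w$.
The functions $Q\nabla m$ and $\A_0m$ are bounded, because they vanish outside
$\Om_{\delta_0}$. Hence
\begin{equation}\label{key}
-\frac1\tau\le\A v(x)-\A w(y)+\frac C\ell .
\end{equation}
Since $|x-y|\le K\rho\le Ka$, for small $a$ at least one of the following holds:
\begin{enumerate}
\item[(near)] $x,y\in\Om_{\delta_0}$;
\item[(far)] $[x,y]\subset\Om$, and $DF\,\xi\equiv(\xi,0)$ in a neighbourhood of
$[x,y]$.
\end{enumerate}
Let $\Sigma$ be the path from $x$ to $y$ of Remark \ref{geom}(b), and let
$\bar\eta$, $\bar c$ be the maxima of $\eta$, $c$ on $\Sigma$. Integrating
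Hypothesis \ref{HG}(i) along $\Sigma$ we find
\begin{equation}\label{osc}
\osc_\Sigma Q\le C\bar\eta\rho,\qquad\osc_\Sigma c\le C(1+\bar c)\rho .
\end{equation}

The drift contributes $\omega'\langle\e,P_xb(x)-P_yb(y)\rangle$ to \eqref{key}. In
the near case this is at most $C/\ell$. In the far case $\rho=|x-y|$, and it equals
\[
\frac{\omega'}{\rho}\langle x-y,b(x)-b(y)\rangle\le\rho\omega'(L+\kappa\bar c)
\le L+\kappa\bar c\,\omega .
\]
By \eqref{atmax}, \eqref{osc} and $\rho\le\ell\omega\le a\omega$, the potential
contributes
\[
-c(x)v(x)+c(y)w(y)\le-\bar c\,\omega+C(1+\bar c)\rho\le C-(1-Ca)\bar c\,\omega .
\]
For small $a$ we have $\kappa\le1-Ca$, and \eqref{key} becomes
\begin{equation}\label{key2}
-\frac1\tau\le\Tr(Q(x)X)-\Tr(Q(y)Y)+\frac C\ell,
\end{equation}
where
\[
X=D^2v(x)-\omega'\sum_{i=1}^{d+1}\e_iD^2F_i(x),\qquad
Y=D^2w(y)-\omega'\sum_{i=1}^{d+1}\e_iD^2F_i(y).
\]
Inserting the two sums costs only $C/\ell$, since $D^2F$ is bounded and vanishes
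outside $\Om_{\delta_0}$.

\smallskip
{\em Step 4: the terms of second order.} For $\xi,\zeta\in\R^d$ put
$p=P_x\xi-P_y\zeta$ and $p^\perp=p-\langle p,\e\rangle\e$. The second derivative of
$\Phi$ in the direction $(\xi,\zeta)$ is nonpositive. By \eqref{omega}, this gives
\begin{equation}\label{hess}
\langle X\xi,\xi\rangle-\langle Y\zeta,\zeta\rangle
\le\omega''\langle p,\e\rangle^2+\frac{\omega'}{\rho}|p^\perp|^2
\le-\frac{2}{\ell^2}\langle p,\e\rangle^2+\frac{|p^\perp|^2}{\rho^2}.
\end{equation}
Let $n=\sqrt{\bar\eta}\,(x-y)/(2K\rho)$, so that $|n|^2\le\bar\eta/4$. First take
$(\xi,\zeta)=(n,-n)$. As $DF$ is Lipschitz continuous in $\R^d$, both $P_x(x-y)$
and $P_y(x-y)$ differ from $\rho\,\e$ by at most $C\rho^2$. So
$|p-K^{-1}\sqrt{\bar\eta}\,\e|\le C\sqrt{\bar\eta}\,\rho$ and, for small $a$,
\begin{equation}\label{refl}
\langle Xn,n\rangle-\langle Yn,n\rangle\le-\frac{\bar\eta}{K^2\ell^2}+C\bar\eta .
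\end{equation}

By \eqref{osc}, the eigenvalues of $Q(x)$ and $Q(y)$ are at least $\bar\eta/2$ for
small $a$. We can therefore write
\[
Q(x)=nn^T+R_x^2,\qquad Q(y)=nn^T+R_y^2,
\]
where $R_x$, $R_y$ are symmetric with eigenvalues at least $\sqrt{\bar\eta}/2$.
Taking the scalar product of the identity $Q(x)-Q(y)=R_x(R_x-R_y)+(R_x-R_y)R_y$
with $R_x-R_y$, we obtain
$\sqrt{\bar\eta}\,|R_x-R_y|\le|Q(x)-Q(y)|\le C\bar\eta\rho$. It follows that
\[
|P_xR_x-P_yR_y|\le|P_x||R_x-R_y|+|P_x-P_y||R_y|\le C\sqrt{\bar\eta}\,\rho,
\]
because $P_x=P_y$ in the far case, while $|R_y|\le C\sqrt{\eta_0}$ in the near
case. Now take for $\xi$ and $\zeta$ the $j$th columns of $R_x$ and $R_y$, and sum
\eqref{hess} over $j$. This gives $\Tr(R_x^2X)-\Tr(R_y^2Y)\le C\bar\eta$. Adding
\eqref{refl}, inserting the result in \eqref{key2} and multiplying by $\ell^2$, we
arrive at
\[
\bar\eta\,(K^{-2}-Ca^2)\le a^2+Ca .
\]
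Since $\bar\eta\ge\eta_0$, this is false for small $a$. Hence $\Phi\le0$.
\end{proof}

\subsection{Neumann boundary conditions}

The same argument gives \cite[Thm.~5.4]{AL}.

\begin{thm}
If $\Om$ is convex and $\B=\partial_\nu$, then Theorem \ref{main} holds without
Hypothesis \ref{HG}(ii).
\end{thm}

\begin{proof}
The pair $(1,-c_0)$ is admissible. Take $F(x)=(x,0)$ and $m\equiv1$. In Step~2,
convexity gives $\langle\nu(y),\nabla_y\rho\rangle=\langle\nu(y),y-x\rangle/\rho\ge0$.
In Steps 3 and 4 the far case always occurs, so (ii) is never used.
\end{proof}

\section{Examples}\label{s:ex}

We show that none of the three conditions mentioned in the introduction can be
dropped. In all the examples $I=\R$ and $c\equiv0$, and
\cite[Hyps.~2.1, 2.3, 2.4, 3.6, 5.1]{AL} are satisfied. One can take
$\varphi=(1+|x|^2)\phi$, with $\phi=e^{-Nh}$ and $N$ large in the oblique case and
$\phi=1$ in the Dirichlet case. Hypothesis \ref{HG}(i) holds with $J=\R$.

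\begin{example}\label{ex1}
\emph{Estimate \eqref{short} can fail if $\gamma$ is only smooth and bounded.} Let
$\Om=\{z=x_1+ix_2:x_2>0\}$, $\A=\Delta$ and $\beta=\nu$. Put
\[
E(z)=\frac{z+i}{z+2i}\,e^{iz},\qquad\Psi=\sum_{k\ge1}\frac{E^k}{k^2},\qquad
U=2+\operatorname{Im}\Psi .
\]
Since $|E|<1$ in $\cOm$, the function $U$ is harmonic in a neighbourhood of $\cOm$,
and $|U-2|\le\pi^2/6<2$ in $\cOm$. We have $\Psi'=-(E'/E)\log(1-E)$. On the real
axis $E'/E=i+O((1+x_1^2)^{-1})$ and $1-|E|^2=3/(x_1^2+4)$, so
$\Psi'=-i\log(1-E)+O(1)$ there. Hence, on $\partial\Om$,
\[
D_2U=\arg(1-E)+O(1),\qquad D_1U=-\log|1-E|+O(1).
\]
Thus $\gamma:=D_2U/U$ is smooth and bounded on $\partial\Om$, and $\B U=0$. By
uniqueness, $G_\B(t,s)U=U$. But $E(2\pi k)\to1$ as the integer $k$ tends to
infinity, so $\nabla U$ is unbounded.
\end{example}

\begin{example}
\emph{Estimate \eqref{long} can fail if $\gamma<0$, or if Hypothesis \ref{HG}(ii)
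holds only on bounded time intervals.} Let $\Om=(0,\infty)$. The function
$u=e^{t-x}$ solves $D_tu=D_{xx}u$ with $-D_xu-u=0$ at $x=0$. The function
$u=1-\exp(-e^tx)$ solves $D_tu=D_{xx}u+(x+e^t)D_xu$ with $u=0$ at $x=0$. In both
cases $\|D_xu(t,\cdot)\|_\infty=e^t$, although $c_0=0$.
\end{example}

\appendix
\section{Construction of the embedding}

We mollify at a scale equal to the distance from the boundary, which is a
classical device (see, e.g., \cite{Lie85}).

\begin{proof}[Proof of Lemma \ref{embed}]
In the Dirichlet case take $F(x)=(x,h(x))$ and $m\equiv1$, with any small
$\delta\le\delta_0/4$.

In the oblique case, $g=\beta/\langle\beta,\nu\rangle$ and
$g_0=\gamma/\langle\beta,\nu\rangle$ are bounded and Lipschitz continuous on
$\partial\Om$. Extend them to bounded Lipschitz functions in $\R^d$ which vanish
where $|r_\Om|\ge\delta_0/4$. Then fix a small $\delta\le\delta_0/4$ with
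$4\delta\Lip(g)\le1$. Let $\vartheta\in C_c^\infty(B_1)$ be nonnegative with
integral $1$, put
\[
g^*(x)=\int g(x-h(x)z)\vartheta(z)\,dz,
\]
and define $g_0^*$ in the same way. We set
\[
F(x)=\big(x+h(x)g^*(x),\,h(x)\big),\qquad
m=\exp\big(hg_0^*-\delta\|g_0\|_\infty\big).
\]
Then $e^{-2\delta\|g_0\|_\infty}\le m\le1$. Also $|g^*|\le\|g\|_\infty$ and
$\Lip(g^*)\le2\Lip(g)$, so that
\[
|h(x)g^*(x)-h(y)g^*(y)|\le\|g\|_\infty|h(x)-h(y)|+\tfrac12|x-y| .
\]
This yields $|x-y|\le2(1+\|g\|_\infty)|F(x)-F(y)|$.

Off $\partial\Om$ we have
$g^*(x)=|h(x)|^{-d}\int g(y)\vartheta((x-y)/h(x))\,dy$. So $g^*$ is of class $C^2$
there, and
\[
D_j(hg^*)(x)=\int g(x-h(x)z)\Big[D_j\vartheta(z)
+D_jh(x)\big(\vartheta(z)-\operatorname{div}(z\vartheta(z))\big)\Big]dz .
\]
The right-hand side is bounded and Lipschitz continuous in $\R^d$. Since $hg^*$ is
Lipschitz continuous and $\partial\Om$ has measure zero, $hg^*\in C^1(\R^d)$ and
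the formula holds everywhere. The same is true of $hg_0^*$, and (a) follows.

The right-hand side vanishes where $|r_\Om|\ge\delta_0/2$, and so does $\nabla h$.
This gives (b). On $\partial\Om$ the right-hand side equals $-\nu_jg$. Hence, there,
$\langle\beta,\nabla F_i\rangle=\beta_i-\langle\beta,\nu\rangle g_i=0$ for $1\le i\le d$,
and $\B m=m(\gamma-\langle\beta,\nu\rangle g_0)=0$. This is (c).
\end{proof}

\end{document}
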